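\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\opt}{\ensuremath{\operatorname{OPT}}\xspace}
\newcommand{\alg}{\ensuremath{\operatorname{ALG}}\xspace}
\newcommand{\omp}{\ensuremath{\operatorname{OMP}}\xspace}
\newcommand{\lcp}{\ensuremath{\operatorname{LCP}}\xspace}

\title{A counting proof of the optimal ratios for online matching\\
with short augmenting paths and reassignment budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online bipartite matching in which each arrival may trigger one
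augmentation of length at most $3$, and an offline (respectively, online)
vertex may change partner at most $s$ (respectively, $t$) times. Llancam\'an
and Soto showed that the best deterministic competitive ratio is $1/2$ when a
budget is zero, $(2\cdot2^t-1)/(3\cdot2^t-1)$ when $s\ge1$ and $t$ is finite,
and $2/3$ when $s\ge1$ and $t=\infty$, and that their algorithm
Lowest-Cost-Path (\lcp) attains it.

We give a short proof of this whole characterization. The guarantee of \lcp
follows by counting two online vertices on each of a family of disjoint
augmenting paths; no dual solution and no history graph are needed. The upper
bound follows by repeating the classical two-vertex instance for online
matching. For finite $t$ it gives the exact ratio with $3\cdot2^t-1$ offline
vertices, which is the smallest number possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{online bipartite matching}, the offline side $L$ of a graph
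$G=(L,R,E)$ is given at the start, and the vertices of $R$ are presented one
at a time together with their edges. When every assignment is final, the best
competitive ratio of a deterministic algorithm is $1/2$~\cite{KVV}. Better
ratios become possible if the algorithm can revise some earlier assignments.

\paragraph{Short augmentations with budgets.}
Llancam\'an and Soto~\cite{LS} introduced the model $\omp_3(s,t)$, which limits
these revisions in two ways. An arriving vertex can be matched only along an
augmenting path with one or three edges. In addition, over the whole
execution, a vertex of $L$ can change partner at most $s$ times and a vertex of
$R$ at most $t$ times. Their algorithm \lcp uses a free neighbor when there is
one, and otherwise moves an online vertex that has been moved least often
among those available. Put
\[
  \gamma_t:=\frac{2\cdot2^t-1}{3\cdot2^t-1}\quad(t=0,1,2,\dots),
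  \qquad \gamma_\infty:=\frac23 .
\]
The main result of~\cite{LS} is the following.

\begin{theorem}[Llancam\'an and Soto]\label{thm:main}
Let $s,t\in\{0,1,2,\dots\}\cup\{\infty\}$. The optimal deterministic
competitive ratio for $\omp_3(s,t)$ is $1/2$ if $s=0$ or $t=0$, and it is
$\gamma_t$ otherwise. In every case \lcp attains this ratio, however it breaks
ties.
\end{theorem}

\subsection{Our results}

We give an elementary, self-contained proof of Theorem~\ref{thm:main}. The
weighted variants also studied in~\cite{LS} are not considered here.

\paragraph{The guarantee.}
Say that an arrival has \emph{level} $0$ if it is matched directly, and level
$q$ if matching it moves another online vertex for the $q$-th time. Let $m_q$
count the arrivals of level at most $q$, and let $d=\opt-\alg$. By inspecting
the first four vertices of each of $d$ disjoint augmenting paths, we show that
\[
  m_0\ge d \qquad\text{and}\qquad m_q\ge d+\tfrac12 m_{q-1}
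  \quad(1\le q\le t).
\]
For finite $t$ this gives $\alg\ge(1+\frac12+\dots+2^{-t})\,d$, which is the
ratio $\gamma_t$. The same inequalities settle $t=\infty$. They replace the
primal--dual analysis of~\cite{LS}, including its middle-edge lemma, its
classification of history components, and the construction, postprocessing and
verification of dual solutions.

\paragraph{Upper bounds.}
Our adversary begins with $2^t$ vertices adjacent to all of $L$. In each later
phase, it plays the two-vertex instance of~\cite{KVV} on pairs of offline
vertices that became matched in the previous phase. This forces
$\alg\le2^t+2^{t-1}+\dots+1$ and $\opt\ge\alg+2^t$, whether or not the
algorithm declines some augmentations. The adversary of~\cite{LS} for general
finite $t$ maintains pools of history components, witnesses and two kinds of
blockers, and reaches $\gamma_t$ in a limit. We need none of these devices,
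and we reach $\gamma_t$ on an instance of minimum size
(Remark~\ref{rem:size}).

\subsection{Related work}

\paragraph{Budgets on vertices.}
The only earlier proof of Theorem~\ref{thm:main} known to us is the one
in~\cite{LS}, and we keep two of its ideas. First, our Lemma~\ref{lem:local}
compares the path chosen by \lcp with a path ending at a vertex that stays
free, as in \cite[Claim~17]{LS}. Second, an adversary that works in phases and
halves the number of useful vertices in each phase appears in
\cite[Section~4.2]{LS}. Our contribution consists of the count in
Lemma~\ref{lem:recurrence} and the construction by pairs in
Section~\ref{sec:upper}.

\paragraph{Budgets on updates and on edges.}
Bounding the loss of a matching through disjoint augmenting paths goes back to
Hopcroft and Karp~\cite{HK}. Shin, Kim, Lee, and An~\cite{SKLA} use this method
when only the size of each update is limited; their results include the
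optimal ratio $2/3$ for $s=t=\infty$. Angelopoulos, D\"urr, and Jin~\cite{ADJ}
consider edge arrivals with a budget on each edge, and charge the remaining
augmenting paths to vertices incident to edges whose budget is spent. Our
count is in the same spirit, but it is applied at every threshold $q\le t$ and
not only at the budget itself.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and levels}

\begin{definition}[$\omp_3(s,t)$ \cite{LS}]
The algorithm maintains a matching, initially empty. When $j\in R$ arrives and
reveals its neighbors, the algorithm does nothing or augments along one path
of either of the following forms.
\begin{itemize}[itemsep=1pt]
\item A \emph{direct match} $[j~i]$, where $i$ is a free neighbor of $j$. This
adds the edge $ji$.
\item A \emph{$3$-path} $[j~x~y~i]$, where $x$ is a neighbor of $j$, the edge
$xy$ is in the matching, and $i$ is a free neighbor of $y$. This replaces $xy$
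by $jx$ and $yi$, and it \emph{reassigns} $x\in L$ and $y\in R$.
\end{itemize}
Only \emph{feasible} paths may be used. Direct matches are always feasible. A
$3$-path is feasible if $x$ has so far been reassigned fewer than $s$ times
and $y$ fewer than $t$ times.
\end{definition}

We write \alg for the size of the final matching and \opt for the maximum size
of a matching in $G$. An algorithm is \emph{$\rho$-competitive} if
$\alg\ge\rho\cdot\opt$ on all instances. Two facts are immediate from the
definition, for any algorithm.
\begin{enumerate}[label=(F\arabic*), itemsep=1pt]
\item\label{F1} Matched vertices stay matched. Thus a free offline vertex was
free at all earlier times, and an online vertex with no free neighbor never
has one later.
\item\label{F2} Once its arrival has been processed, an online vertex can get
a new partner only by being reassigned, and this new partner is free just
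before the reassignment. In particular, an arrival that is left unmatched is
never matched.
\end{enumerate}

\begin{definition}[Levels]
A direct match has \emph{level} $0$. A $3$-path $[j~x~y~i]$ has level $q\ge1$
if using it would reassign $y$ for the $q$-th time. The level of an online
vertex is the level of the path used at its arrival, or $\infty$ if no path
was used.
\end{definition}

Feasible paths have level at most $t$.

\subsection{Disjoint augmenting paths}

We recall a classical fact, with its proof.

\begin{lemma}[\cite{HK}]\label{lem:paths}
For every matching $M$ of $G$, there are $\opt-|M|$ pairwise vertex-disjoint
$M$-augmenting paths.
\end{lemma}

\begin{proof}
Let $M^*$ be a maximum matching. Each component of $M\triangle M^*$ is an
alternating path or cycle, so its edges from $M^*$ outnumber its edges from
$M$ by at most one. Hence at least $|M^*|-|M|$ components have such a surplus,
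and these are $M$-augmenting paths.
\end{proof}

\section{The Lowest-Cost-Path Algorithm}\label{sec:lcp}

\subsection{Algorithm overview}

\begin{definition}[\lcp\ \cite{LS}]
At each arrival, if some feasible path exists, \lcp augments along a feasible
path of minimum level. Ties are broken arbitrarily.
\end{definition}

The cost that \cite{LS} assigns to a path is its level minus one, so this is
the same algorithm.

\begin{theorem}\label{thm:lcp}
For every $s\ge1$ and every $t$, finite or infinite, \lcp is
$\gamma_t$-competitive for $\omp_3(s,t)$.
\end{theorem}

For the rest of this section, fix $s\ge1$, a budget $t$, and an execution of
\lcp with final matching $M$. Let $d:=\opt-|M|$. For each integer $q\ge0$, let
$n_q$ be the number of online vertices of level $q$, and let
$m_q:=n_0+\dots+n_q$. A vertex of finite level is matched, so $m_q\le|M|$.

\subsection{Counting vertices on augmenting paths}

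\begin{lemma}\label{lem:local}
Let $y\in R$ have a neighbor $f$ that is free in $M$.
\begin{enumerate}[label=(\alph*), itemsep=1pt]
\item The vertex $y$ has level $0$. In particular, it has a partner $x$ in $M$.
\item Let $q$ be an integer with $1\le q\le t$. If $y$ is reassigned fewer
than $q$ times in the whole execution, then every neighbor of $x$ has level at
most $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{F1}, $f$ is free throughout the execution. So $y$ had a direct match
available when it arrived, which proves (a).

By (a) and \ref{F2}, each partner of $y$ was free just before $y$ took it.
Hence $x$ is free up to some moment, and is matched to $y$ from then until the
end. In particular, $x$ is never reassigned. Now consider the arrival of a
neighbor $j$ of $x$. If $x$ is free at that time, then $j$ has level $0$.
Otherwise $x$ is matched to $y$, and $[j~x~y~f]$ is a $3$-path of level at most
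$q$. It is feasible because $s\ge1$ and $q\le t$. Therefore \lcp matches $j$
along a path of level at most $q$.
\end{proof}

\begin{lemma}\label{lem:recurrence}
We have $m_0\ge d$, and $m_q\ge d+\frac12m_{q-1}$ for every integer $q$ with
$1\le q\le t$.
\end{lemma}

\begin{proof}
Take $d$ vertex-disjoint $M$-augmenting paths (Lemma~\ref{lem:paths}), and
read each one from its offline end. By Lemma~\ref{lem:local}(a), the second
vertex of each path is matched. So the $h$-th path has at least four vertices,
and it begins
\[
  f_h,\ y_h,\ x_h,\ j_h,
  \qquad\text{with $f_h$ free in $M$ and $x_hy_h\in M$.}
\]
The $2d$ online vertices $y_h,j_h$ are distinct. All the $y_h$ have level $0$,
so $m_0\ge d$.

Let $1\le q\le t$. Exactly $n_q$ online vertices are reassigned $q$ or more
times, because the arrivals of level $q$ are precisely those that cause a
$q$-th reassignment of an online vertex. So for at least $d-n_q$ indices $h$,
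the vertex $y_h$ is reassigned fewer than $q$ times, and then $j_h$ has level
at most $q$ by Lemma~\ref{lem:local}(b). Counting these $j_h$ together with
all the $y_h$ gives
\[
  m_q\ \ge\ d+(d-n_q).
\]
Substituting $n_q=m_q-m_{q-1}$ yields $2m_q\ge2d+m_{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcp}]
By Lemma~\ref{lem:recurrence} and induction, $|M|\ge m_q\ge(2-2^{-q})\,d$ for
every integer $q$ with $0\le q\le t$. Therefore
\[
  \opt=|M|+d\le\Bigl(1+\frac{2^q}{2\cdot2^q-1}\Bigr)|M|=\frac{|M|}{\gamma_q}.
\]
Take $q=t$ if $t$ is finite, and let $q\to\infty$ otherwise.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For all $s$ and $t$, no deterministic algorithm for $\omp_3(s,t)$ is
$\rho$-competitive with $\rho>\gamma_t$. If $t$ is finite, every such algorithm
has $\alg/\opt\le\gamma_t$ on some instance with $3\cdot2^t-1$ offline vertices
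and at most that many online vertices.
\end{theorem}

Fix a deterministic algorithm $\mathcal A$. We choose each neighborhood after
seeing the previous moves of $\mathcal A$. By determinism, $\mathcal A$ makes
the same moves on the fixed instance that results.

\subsection{The pairing step}

The standard instance for the bound $1/2$ remains effective in the presence of
$3$-paths if it is played on vertices that are already matched.

\begin{lemma}\label{lem:pairs}
Let $X\subseteq L$ be a set of currently matched vertices. The adversary can
present $|X|$ new online vertices, with all their neighbors in $X$, so that
$G$ contains a perfect matching between them and $X$, while $\mathcal A$
matches at most $\lceil|X|/2\rceil$ of them.
\end{lemma}

\begin{proof}
Split $X$ into pairs and at most one singleton. For the singleton, present one
vertex adjacent only to it. For each pair, first present a vertex $u$ adjacent
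to both members. Let $x$ be the partner that $\mathcal A$ gives to $u$, or
either member if $u$ is left unmatched. Then present a vertex $v$ adjacent
only to $x$. In $G$ we can match $v$ to $x$ and $u$ to the other member. But
$\mathcal A$ cannot match both: if $u$ is matched to $x$, then $x$ is not free
and $u$ has no free neighbor, so neither a direct match nor a $3$-path starts
at $v$.
\end{proof}

\subsection{An adaptive instance for all budgets}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=t$ if $t$ is finite, and let $k\ge1$ be an arbitrary integer otherwise.
Take $|L|=3\cdot2^k-1$.

\paragraph{The phases.}
In phase $0$, present $2^k$ \emph{initial} vertices, each adjacent to all of
$L$. Let $X_q$ be the set of offline vertices that go from free to matched
during phase $q$. In phase $q\ge1$, apply Lemma~\ref{lem:pairs} to $X_{q-1}$.
The last phase is phase $k+1$ if $t$ is finite, and phase $k$ if $t=\infty$.

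The sets $X_q$ are disjoint, and $|X_q|$ is the number of arrivals of phase $q$
that $\mathcal A$ matches. Thus $|X_0|\le2^k$ and
$|X_q|\le\lceil|X_{q-1}|/2\rceil$. It follows that $|X_q|\le2^{k-q}$ for
$0\le q\le k$, and so
\begin{equation}\label{eq:a}
  a:=|X_0|+\dots+|X_k|\ \le\ 2\cdot2^k-1 .
\end{equation}

\begin{claim}\label{clm:level}
Every path used by $\mathcal A$ in a phase $q\ge1$ has level at least $q$.
\end{claim}

\begin{proof}
We use induction on $q$. By \ref{F1}, a vertex that arrives after phase $0$
never has a free neighbor. Hence the path is a $3$-path $[j~x~y~i]$ with
$x\in X_{q-1}$, and $y$ is an initial vertex because it has the free neighbor
$i$. The level is at least $1$, which settles $q=1$.

If $q\ge2$, then $x$ was still free at the end of phase $0$, so $y$ obtained
$x$ through a reassignment. By \ref{F2}, $x$ went from free to matched in that
step, which therefore belongs to phase $q-1$. By induction, $y$ had been
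reassigned at least $q-1$ times after that step. The present path reassigns
$y$ once more.
\end{proof}

\paragraph{Counting.}
By \eqref{eq:a}, at least $2^k$ offline vertices lie outside
$X_0\cup\dots\cup X_k$. Match the initial vertices to these, and for each
phase $q\ge1$ match its arrivals onto $X_{q-1}$ as in Lemma~\ref{lem:pairs}.
This is a matching of $G$ that covers $R$, so $\opt=|R|$.

Suppose that $t=k$ is finite. No feasible path has level above $t$, so by
Claim~\ref{clm:level} no arrival of phase $t+1$ is matched. Hence $\alg=a$ and
$\opt=|R|=2^t+a\le3\cdot2^t-1$. By \eqref{eq:a},
\[
  \frac{\alg}{\opt}=\frac{a}{a+2^t}\le\frac{2\cdot2^t-1}{3\cdot2^t-1}=\gamma_t .
\]

Suppose that $t=\infty$. Then $\alg=a$ and $\opt=2^k+a-|X_k|\ge a+2^k-1$. By
\eqref{eq:a}, $\alg/\opt\le(2\cdot2^k-1)/(3\cdot2^k-2)$, and this bound tends
to $2/3$ as $k\to\infty$.
\end{proof}

\subsection{Consequences}

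\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s\ge1$, combine Theorems~\ref{thm:lcp} and~\ref{thm:upper}, and note that
$\gamma_0=1/2$. For $s=0$, only direct matches are feasible. The problem and
the algorithm \lcp are then the same as for $(s,t)=(1,0)$, which has just been
covered.
\end{proof}

\begin{remark}\label{rem:size}
For $s\ge1$ and finite $t$, the size in Theorem~\ref{thm:upper} cannot be
reduced. If $\opt>0$ and \lcp has $\alg/\opt\le\gamma_t$ on an instance, then
equality holds by Theorem~\ref{thm:lcp}. The integers $2\cdot2^t-1$ and
$3\cdot2^t-1$ are coprime, since the first is odd and their difference is
$2^t$. Hence \opt is a multiple of $3\cdot2^t-1$, and each side of the
instance has at least that many vertices.
\end{remark}

\end{document}
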